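\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{PP}{Poincar\'e Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\newcommand{\sF}{\mathcal F}
\newcommand{\cs}{\mathrm{CS}}
\newcommand{\bbp}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}

\title{Noether inequalities and the Poincar\'e problem for foliated surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sF$ be a foliation of general type on a smooth complex projective surface. We prove that $p_m(\sF)\le\binom{m+1}{2}\vol(\sF)+2m$ for every $m$, with optimal constants. We determine all the volumes smaller than $p_g(\sF)-1$. If $\sF$ is algebraically integral, we show that $\vol(\sF)\ge p_g(\sF)-1$, except for one explicit family of hyperelliptic pencils. Finally, for each $m$, the volumes of the foliations with $p_m(\sF)>0$ satisfy the descending chain condition.
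\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
This paper studies foliations whose volume is small compared with their pluri-genera. One motivation is the following classical question.

\begin{PP}
Decide whether a given foliation on a complex projective surface has a rational first integral.
\end{PP}

A foliation with such an integral is called \emph{algebraically integral}, and the others are called \emph{transcendental}. For a foliated surface $(S,\sF)$ with reduced singularities, put $p_m(\sF)=h^0(S,mK_\sF)$, $p_g=p_1$ and $\vol(\sF)=\lim 2p_m(\sF)/m^2$. These are birational invariants, and $\sF$ is of \emph{general type} if $\vol(\sF)>0$. L\"u and Tan approached the problem through three sharp inequalities.

\begin{theorem}[{\cite[Theorem 1.9]{LT}}]\label{thm-LT}
Let $\sF$ be of general type, and $p=p_g(\sF)>0$.
\begin{enumerate}[$(i)$]
\item One has $\vol(\sF)\ge p-2$.
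\item If $\vol(\sF)\ne p-2$, then $\vol(\sF)\ge p-2+\frac1p$.
\item If $\sF$ is algebraically integral, then $\vol(\sF)\ge p-\frac32+\frac{3}{4p+2}=\frac{2p(p-1)}{2p+1}$.
\end{enumerate}
\end{theorem}

L\"u \cite{Lu} gave stronger inequalities on non-ruled surfaces. Xu \cite{Xu1} extended the method to big divisors, and proved that $p_m(\sF)\ge2$ implies $\vol(\sF)\ge1/(m^2(m+1))$. Guo, Hu and L\"u \cite{GHL} proved the sharp bound $\vol(\sF)\ge1/6$ when $p_g(\sF)>0$, and announced an extension of their method to $p_m(\sF)>0$. We strengthen each part of Theorem \ref{thm-LT}. Part (i) is the case $m=1$ of our first result.

\begin{theorem}\label{thm-pluri}
Let $\sF$ be of general type. For every $m\ge1$,
\begin{equation}\label{eq-pluri}
p_m(\sF)\le\frac{m(m+1)}{2}\vol(\sF)+2m,
\end{equation}
and the inequality is strict if $m\geq2$. Both constants are optimal: for every $m$ there is a sequence of foliations whose volumes tend to infinity and along which the difference of the two sides tends to zero.
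\end{theorem}

Parts (i) and (ii) give the two smallest volumes for a fixed geometric genus. We find all of them up to the first accumulation point.

\begin{theorem}\label{thm-list}
Let $p\ge2$ and $0<\delta<p-1$. There is a foliation with $p_g(\sF)=p$ and $\vol(\sF)=p-1-\delta$ if and only if $\delta$ is one of the following numbers:
\begin{enumerate}[$(1)$]
\item $\dfrac1n$, with $n\ge1$;\smallskip
\item $\dfrac{p-1}{\alpha\big(\alpha+\rho(p-1)\big)}$, with $\alpha,\rho\ge1$ coprime integers;\smallskip
\item $\dfrac1n-\dfrac1{p+1}$, with $2\le n\le p$;\smallskip
\item $\dfrac1n-\dfrac{n}{n(p+1)-1}$, with $2\le n\le p$;\smallskip
\item $\dfrac{p-1}{2p+1}$.
\end{enumerate}
In particular, these volumes form an increasing sequence with limit $p-1$.
\end{theorem}

The third inequality of Theorem \ref{thm-LT} turns out to be attained by one isolated family, above which there is a gap.

\begin{theorem}\label{thm-alg}
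Let $\sF$ be algebraically integral of general type. Then
\begin{equation}\label{eq-alg}
\vol(\sF)\ge p_g(\sF)-1,
\end{equation}
unless $\sF$ is birational to the foliation with first integral $y^2-Q(x)$, where $Q$ is a polynomial of degree $2g+1\geq5$ whose derivative has simple zeros. Every such foliation has $p_g(\sF)=g$ and $\vol(\sF)=\frac{2g(g-1)}{2g+1}$. The bound \eqref{eq-alg} is attained for every $p_g\ge2$.
\end{theorem}

This settles the Poincar\'e problem, and Painlev\'e's problem of recognizing the genus of the leaves, in the whole region $\vol<p_g-1$.

\begin{corollary}
Let $\sF$ be of general type with $p=p_g(\sF)$ and $\vol(\sF)<p-1$. If $\vol(\sF)\neq\frac{2p(p-1)}{2p+1}$, then $\sF$ is transcendental. If $\sF$ is algebraically integral, then its general leaf is hyperelliptic of genus $p$.
\end{corollary}

It is asked in \cite[Question 4]{HL} and \cite[\S\,3]{Cas} whether the volumes satisfy the descending chain condition (DCC). This is known for algebraically integral foliations with leaves of fixed genus \cite{HJLL}. We prove it as soon as a fixed pluri-genus is non-zero.

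\begin{theorem}\label{thm-dcc}
Fix $m\ge1$. The volumes of the foliations of general type with $p_m(\sF)>0$ satisfy the DCC, and they are at least $\frac{1}{m(m+1)(m+2)}$.
\end{theorem}

Thus the gap in Theorem \ref{thm-LT}\,(ii) occurs at every level: for $p_g>0$, each volume is followed by a next one.

\begin{remark}
(i) For $m=1$ the lower bound is the theorem of \cite{GHL}. We do not claim that it is sharp for $m\ge2$, and we do not prove the DCC without a hypothesis on the pluri-genera.

(ii) Theorem \ref{thm-dcc} rests on an exact formula for the volume (Proposition \ref{prop-formula}). Its starting point is the tangency formula for the components of a canonical divisor, as in \cite{GHL}. A cluster formula for pairs appears in \cite{Xu2}, and our local terms resemble the cone angle terms for strata of differentials \cite{Che}. Section \ref{sec-finite} refines the analysis of \cite[\S\S\,4.2, 8.1]{LT}. The use of multiple fibers in Lemma \ref{lem-node} goes back to Poincar\'e; compare \cite{GM}.
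\end{remark}

Section \ref{sec-pre} collects the basic facts. Theorems \ref{thm-pluri} and \ref{thm-dcc} are treated in Sections \ref{sec-pluri} and \ref{sec-formula}. Section \ref{sec-small} proves the necessity in Theorem \ref{thm-list}, and Section \ref{sec-alg} proves \eqref{eq-alg}. All the statements on existence and sharpness are proved in Section \ref{sec-ex}.

\section{Preliminaries}\label{sec-pre}
Our references are \cite{Bru,McQ,LT}. All foliations are of general type. We write $K$ for $K_\sF$ on the model under consideration, and $\beta(a/b)=1/(ab)$ for coprime non-zero integers $a,b$. Note that $\beta(u)\le u$ for $u>0$.

\subsection{Index formulas and singularities}
For a non-invariant curve $A$ and an invariant curve $E$,
\begin{equation}\label{eq-index}
\begin{gathered}
\mathrm{tang}(A)=K\cdot A+A^2\ge0,\\
K\cdot E=2p_a(E)-2+Z(E),\qquad E^2=\cs(E).
\end{gathered}
\end{equation}
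Here $Z$ and $\cs$ are sums of local indices. The local $Z$-index is non-negative at a reduced singularity, and positive at any singularity where $E$ is smooth. If $\pi$ is the blowing-up of a point $q$, then $K$ becomes $\pi^*K-(\ell_q-1)E$. The number $\ell_q$ is the vanishing order of $\sF$ at $q$, increased by one if $E$ is not invariant. A point is \emph{dicritical} if its resolution contains a non-invariant curve.

A non-reduced singularity with non-nilpotent linear part has one of two forms.

A \emph{Dulac point} is given by $x\partial_x+(ny+x^n)\partial_y$. It has one separatrix, of index $\cs=1/n$. Its resolution is crepant, consists of invariant curves with $Z=2$, and contains a saddle-node.

A \emph{node of type $(a,c)$} is given by $ax\partial_x+cy\partial_y$ with $a,c\ge1$ coprime. It is \emph{radial} if $a=c=1$. Its weighted blowing-up $\pi:X\to Y$ has an exceptional curve $G$ transverse to $\sF$. The curve $G$ carries quotient points of orders $a$ and $c$, where $\sF$ is regular on the smooth cover. With $N_X,N_Y$ the normal bundles of $\sF$,
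\begin{equation}\label{eq-node}
K_{\sF_X}=\pi^*K-G,\qquad N_X=\pi^*N_Y-(a+c)G,\qquad G^2=-\tfrac1{ac}.
\end{equation}
So the node lowers $K^2$ by $\beta(a/c)$. A section of $K$ is regular above it if and only if it vanishes there.

Consider a model whose only singularities are such quotient points, Dulac points and reduced points. Then $K$ computes the pluri-genera and the volume. If $A_i$ are disjoint curves on it with $K\cdot A_i<0$, the Zariski decomposition gives
\begin{equation}\label{eq-gain}
\vol(\sF)\ge K^2+\sum\frac{(K\cdot A_i)^2}{-A_i^2}.
\end{equation}

\subsection{The Zariski decomposition}
Let $K=P+N$ be the Zariski decomposition on a reduced model, so that $\vol(\sF)=P^2$. By \cite[Proposition 5.5 and Corollary 5.8]{LT},
\begin{equation}\label{eq-chern}
\vol(\sF)=K^2+\sum_{z}\beta(-\lambda_z),
\end{equation}
where $z$ runs over the singularities on the support of $N$, and $\lambda_z$ is the ratio of the eigenvalues.

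Suppose that $S$ is relatively minimal. By McQuillan's theorem \cite[Theorem 8.1]{Bru}, $\lfloor N\rfloor=0$, and $N$ is supported on disjoint Hirzebruch--Jung chains $C_1+\dots+C_r$ of invariant curves, with $K\cdot C_1=-1$ and $K\cdot C_j=0$ for $j>1$. Their singularities are non-degenerate and have holomorphic first integrals. Let $n$, $\mu_j$ and $\xi_j$ be the determinants of the whole chain and of its parts before and after $C_j$. The inverse of the matrix $(-C_i\cdot C_j)$ has entries $\mu_i\xi_j/n$ for $i\le j$, and $C_j$ has coefficient $\xi_j/n$ in $N$. The Camacho--Sad index of $C_j$ at its last singular point is $-\mu_{j+1}/\mu_j$, where $\mu_{r+1}=n$. See \cite[\S\S\,3, 5.2]{LT} and \cite[\S\,2]{GHL}.

\begin{lemma}\label{lem-hodge}
Let $S$ be relatively minimal, and let $A$ be an integral divisor meeting each component of $N$ non-negatively. Then
$$(P\cdot A)^2\ge\vol(\sF)\,(A^2+N\cdot A).$$
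\end{lemma}
\begin{proof}
Let $A'$ be the projection of $A$ orthogonal to the components of $N$, and put $f_j=A\cdot C_j\in\ZZ_{\ge0}$. The inverse matrix has positive entries. Summing over all chains,
$$A'^2\ge A^2+\sum f_j^2\mu_j\xi_j/n\ge A^2+\sum f_j\xi_j/n=A^2+N\cdot A.$$
Apply the Hodge index theorem to $P$ and $A'$.
\end{proof}

\begin{lemma}\label{lem-exit}
On any reduced model, the components of $N$ are smooth invariant rational curves. The singularities on them have negative rational eigenvalue ratio and finite holonomy. Each component $E$ has a distinguished singularity, its \emph{exit}, with the following properties.
\begin{enumerate}[$(i)$]
\item Each singularity on $N$ is the exit of exactly one component, and following the exits never leads back to the starting curve.
\item At most one singularity on $E$, other than its exit, has non-integral Camacho--Sad index.
\item If an invariant curve $E'\not\subset N$ passes through the exit $z$ of $E$, then $E$ has coefficient $1/r$ in $N$, where $r$ is the denominator of $\cs(E',z)$.
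\end{enumerate}
\end{lemma}
\begin{proof}
On a relatively minimal model, take the last singular point of each $C_j$. Blowing up a regular point adds to $N$ a curve with a single singularity, which is its exit. Blowing up the exit of $E$ adds a curve with two singularities: the one on $E$ is the new exit of $E$, and the other is the exit of the new curve. Blowing up any other singularity adds no component to $N$. In each case the indices of the old curves change by integers, and the coefficient in (iii) is as stated.
\end{proof}

\section{The Noether inequalities for the pluri-genera}\label{sec-pluri}
\begin{proof}[Proof of \eqref{eq-pluri}]
Let $S$ be relatively minimal and $V=\vol(\sF)$. Blow up a very general point $x$, and take the flag given by a very general point of the exceptional curve. Let $\Delta$ be the Newton--Okounkov body of $K$. By \cite[Theorems A and 6.4]{LM}, it has area $V/2$ and has the form $\{0\le t\le\mu,\ 0\le y\le l(t)\}$. The function $l$ is concave and $l(t)\le t$, with equality up to the Seshadri constant $\varepsilon$ of $P$ at $x$. Moreover $p_m(\sF)\le\#(m\Delta\cap\ZZ^2)$. Put $h=\max l\ge\varepsilon$.

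We first claim that
\begin{equation}\label{eq-height}
V\le h^2\max\Big\{2,\frac1{1-h}\Big\}\qquad\text{if }h<1.
\end{equation}
Let $A$ be an irreducible curve of multiplicity $r\geq1$ at $x$, and put $\varepsilon_A=P\cdot A/r$. Then $A^2\ge r(r-1)$ by \cite{EL}. If $r\ge2$, Lemma \ref{lem-hodge} gives $V\le2\varepsilon_A^2$. Let $r=1$. The integer $K\cdot A$ is positive, so $N\cdot A\ge1-\varepsilon_A$, and the lemma gives $V(1-\varepsilon_A)\le\varepsilon_A^2$. Letting $\varepsilon_A$ tend to $\varepsilon$ proves \eqref{eq-height}.

Write $mh=J+f$ with $J\in\ZZ$ and $0\le f<1$. Let $\mathcal A=m^2V/2$ be the area of $m\Delta$, let $\mathcal A_J$ be the area below height $J$, and let $W(y)$ be the length of the slice at height $y$. Since $W$ is concave, for $J\ge1$ we have
$$\sum_{j=0}^JW(j)\le\mathcal A_J+\frac{W(0)+W(J)}2\le\Big(1+\frac1J\Big)\mathcal A_J.$$
The part above height $J$ contains a homothetic copy of $m\Delta$ of ratio $f/(mh)$. Hence $\mathcal A_J\le\mathcal A\,J(mh+f)/(mh)^2$, and
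\begin{equation}\label{eq-count}
p_m(\sF)\le\mathcal A\,\frac{(J+1)(mh+f)}{(mh)^2}+J+1.
\end{equation}
This also holds for $J=0$, because $W(0)\le2\mathcal A/(mh)$. Put $d=p_m(\sF)-\binom{m+1}2V=p_m(\sF)-(1+\frac1m)\mathcal A$.

Suppose that $h\ge1$, so $J\ge m$. As $l(t)\le t$, we have $\mathcal A\ge J^2/2$. Therefore
$$d\le J+1-\mathcal A\,\frac{J-m}{Jm}\le m+1+\frac{(J-m)(2m-J)}{2m}.$$
This is at most $2$ for $m=1$, and at most $m+1+m/8<2m$ for $m\ge2$.

Suppose that $h<1$. Then $J+1\le m$ and $1-f\le m(1-h)$, and \eqref{eq-count} gives
$$d\le\frac{V}{2h^2}\big(mh(1-h)+f(1-f)\big)+m.$$
By \eqref{eq-height}, $d\le m(h+f)/2+m$ if $h\ge1/2$, and $d\le(m+1)/4+m$ if $h<1/2$. In both cases $d<2m$.
\end{proof}

\section{A formula for the volume}\label{sec-formula}
Fix $0\ne\sigma\in H^0(mK)$ and put $D=\frac1m\mathrm{div}(\sigma)$. Call a reduced model \emph{adapted} if the non-invariant part of the support of $D$ is smooth and everywhere transverse to $\sF$. Such a model exists. Indeed, for a smooth non-invariant curve, blowing up a singularity of $\sF$ on it lowers its tangency, and blowing up a regular point of tangency makes it pass through a singularity. We work on an adapted model.

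Let $E$ be an invariant curve, of multiplicity $b_E\ge0$ in $D$. It has two kinds of \emph{marked points} $z$.
\begin{enumerate}[(I)]
\item $E$ meets at $z$ a non-invariant component of $D$, of multiplicity $a$. Put $\theta_z=a+1$ and $r_z=1$.
\item $z$ is a singularity on $N$, and the other separatrix has multiplicity $b'$ in $D$. Put $\theta_z=b'+b_E\,\cs(E,z)$, and let $r_z$ be the denominator of $\cs(E,z)$.
\end{enumerate}
We call $\theta_z$ the \emph{angle}, and put $\alpha_z=r_z|\theta_z|$. At a regular point which is not marked, the angle is $1$.

Expand $\sigma^{1/m}$ along $E$ in a local first integral. The leading coefficient is a multivalued one-form on $E$, and its order at $z$ is $\theta_z-1$. So the angles do not depend on the model, and the formula in (II) also computes them at a node where $D$ is supported on two transverse separatrices. If $E$ is smooth rational and all its singularities lie on $N$, then \eqref{eq-index} and $K\cdot E=D\cdot E$ give
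\begin{equation}\label{eq-GB}
\sum_z(\theta_z-1)=-2.
\end{equation}

\begin{lemma}\label{lem-angle}
One has $\alpha_z\in1+\frac1m\ZZ_{\ge0}$, and $\theta_z<0$ exactly when $z$ is the exit of $E$. Let $E\subset N$, and let $z_0,\dots,z_k$ be its marked points other than the exit. Order them so that $r_{z_i}=1$ for $i\ge1$, adding a point with $r=\theta=1$ if there is none. Put $\rho=r_{z_0}$ and $\alpha_i=\alpha_{z_i}$. At the exit, $r=\rho$ and $\alpha$ equals
\begin{equation}\label{eq-alpha}
\alpha_\infty=\alpha_0+\rho\sum_{i\ge1}(\alpha_i-1).
\end{equation}
\end{lemma}
\begin{proof}
At a point of kind (II), let the two separatrices have indices $-r'/r$ and $-r/r'$, multiplicities $b,b'$ and angles $\theta,\theta'$. Then
\begin{equation}\label{eq-two}
r\theta=b'r-br'=-r'\theta'.
\end{equation}
Argue by induction along the exits. On $E\subset N$ we may assume that $\theta_{z_i}=\alpha_i/r_{z_i}$ with $\alpha_i\in1+\frac1m\ZZ_{\ge0}$. The indices on $E$ add up to an integer, so $r=\rho$ at the exit. By \eqref{eq-GB} the angle there is $-\alpha_\infty/\rho$. By \eqref{eq-two}, the other separatrix has positive angle and the same $\alpha$.
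\end{proof}

Define
$$\tau(E)=K\cdot E+\sum_{\rm(I)}\Big(1-\frac1{\theta_z}\Big)-\sum_{\rm(II)}\frac1{r_z^2\theta_z}.$$

\begin{proposition}\label{prop-formula}
One has $\vol(\sF)=\sum_Eb_E\,\tau(E)$. Moreover,
\begin{align}
\tau(E)&=\sum_{i\ge1}\Big(1-\frac1{\alpha_i}\Big)-\frac1{\rho\alpha_0}+\frac1{\rho\alpha_\infty}&&\text{if }E\subset N,\label{eq-tauN}\\
\tau(E)&=P\cdot E+\sum_z\frac1{r_z}\Big(1-\frac1{\alpha_z}\Big)&&\text{if }E\not\subset N.\label{eq-tauP}
\end{align}
\end{proposition}
\begin{proof}
Let $A$ be a non-invariant component of $D$, of multiplicity $a$. Then $K\cdot A=-A^2$ and $K\cdot A=aA^2+\sum b_E\,E\cdot A$. Hence $aK\cdot A=\frac a{a+1}\sum b_E\,E\cdot A$, and
$$K^2=K\cdot D=\sum_Eb_E\Big(K\cdot E+\sum_{\rm(I)}\big(1-\theta_z^{-1}\big)\Big).$$
At a point of kind (II), \eqref{eq-two} gives
$$\beta(-\lambda_z)=\frac1{rr'}=-\frac{b}{r^2\theta}-\frac{b'}{r'^2\theta'}.$$
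The first assertion now follows from \eqref{eq-chern}. If $E\subset N$, then $K\cdot E$ is the number of points of kind (II) minus $2$, which gives \eqref{eq-tauN}. If $E\not\subset N$, then $N\cdot E=\sum_{\rm(II)}1/r_z$ by Lemma \ref{lem-exit}, which gives \eqref{eq-tauP}.
\end{proof}

\begin{lemma}\label{lem-tau}
For fixed $m$, the numbers $\tau(E)$ belong to a set satisfying the DCC. Each is zero or at least $\frac1{(m+1)(m+2)}$. If $E$ is smooth rational, and $Z(E)$ plus the number of points of kind {\rm(I)} is at most $2$, then $\tau(E)=0$.
\end{lemma}
\begin{proof}
Let $E\subset N$. By \eqref{eq-alpha} and \eqref{eq-tauN},
$$\tau(E)=\sum_{i\ge1}(\alpha_i-1)\Big(\frac1{\alpha_i}-\frac1{\alpha_0\alpha_\infty}\Big).$$
This is non-negative, and non-decreasing in $\rho$ and $\alpha_0$. It is non-decreasing in $\alpha_i$ for $i\geq1$, since its derivative is $\alpha_i^{-2}-\alpha_\infty^{-2}\geq0$. An upper bound on $\tau(E)$ bounds the number of $\alpha_i>1$, by \eqref{eq-tauN}. So Dickson's lemma gives the DCC. By monotonicity, the least positive value occurs for $k=1$, $\alpha_1=1+\frac1m$, and $(\rho,\alpha_0)=(2,1)$ or $(1,1+\frac1m)$. These give $\frac1{(m+1)(m+2)}$ and twice that number.

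Let $E\not\subset N$. Let $\kappa$ be $K\cdot E$ minus the number of points of kind (II). By \eqref{eq-index}, $\kappa\ge-2$, with equality only if $E$ is smooth rational and has no other singularity. We have
$$\tau(E)=\kappa+\sum_z\Big(1-\frac1{r_z\alpha_z}\Big),\qquad P\cdot E=\kappa+\sum_z\Big(1-\frac1{r_z}\Big).$$
The first formula gives the DCC.

If $P\cdot E>0$, then $P\cdot E\ge1/6$. This is \cite[Proposition 1.2]{GHL}, and we recall why. A smaller value needs $\kappa=-2$ and exactly three $r_z>1$. They form a hyperbolic triple $(2,3,r)$, $(2,4,r)$, $(3,3,r)$, or $(2,5,r)$ with $r\le7$. By the Camacho--Sad formula each entry divides the least common multiple of the other two, which fails for these triples.

Let $P\cdot E=0$. If $\kappa=-2$, then \eqref{eq-GB} gives $\sum(\alpha_z-1)/r_z=0$, so $\tau(E)=0$. If $\kappa\ge-1$, then all $r_z\le2$, and \eqref{eq-tauP} is zero or at least $\frac1{2(m+1)}$.

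The last assertion follows from \eqref{eq-tauN} if $E\subset N$. Otherwise $P\cdot E\ge0$ forces $K\cdot E=0$ and leaves no marked point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-dcc}]
We have $b_E\in\frac1m\ZZ_{\ge0}$. So the non-zero terms $b_E\tau(E)$ lie in a DCC set of numbers at least $\frac1{m(m+1)(m+2)}$. The finite sums of elements of such a set satisfy the DCC.
\end{proof}

\section{Foliations of small volume}\label{sec-small}
In this section $S$ is relatively minimal, $p=p_g(\sF)\ge2$, and $\vol(\sF)<p-1$. Write $|K|=|M|+Z$, where $Z$ is the fixed part. Then $N\le Z$ and $\vol(\sF)\ge P\cdot M\ge M^2$. The necessity in Theorem \ref{thm-list} follows from Propositions \ref{prop-finite} and \ref{prop-pencil}.

\subsection{The canonical map is generically finite}\label{sec-finite}
\begin{proposition}\label{prop-finite}
If the canonical image is a surface, then $\vol(\sF)=p-1-\frac1n$ for some $n\geq1$. Moreover, $\sF$ has a model on a smooth rational surface $Y$ such that one of the following holds.
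\begin{enumerate}[$(a)$]
\item $K_Y^2\ge4$, and there is no dicritical point.
\item There is exactly one dicritical point, and it is a node. The surface $Y$ is $\bbp^2$, or a Hirzebruch surface with fiber $F$ and $K\cdot F=1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Since $M^2\le p-2$, the system $|M|$ is free and maps $S$ birationally onto a surface of minimal degree $p-2$. This is a plane, a Veronese surface, a smooth scroll or a cone. Let $Y$ be its minimal resolution, and denote the hyperplane class by $M$ on every model.

By relative minimality, $S\to Y$ blows up only non-reduced points, so all $\ell_q\ge1$. On each intermediate model, $K=M+Z'$ with $Z'$ the image of $Z$, and $\ell_q-1$ is at most the multiplicity of $Z'$ at $q$. Thus the resolution of a point outside $Z'$ is crepant, and the point is not dicritical.

\emph{Step 1: reduction to a line.} Lemma \ref{lem-hodge} and $\vol(\sF)\ge P\cdot M$ give $P\cdot M\ge M^2+N\cdot M$. Also $P\cdot M=M^2+(Z-N)\cdot M$. Adding these, we get $Z\cdot M\le1$.

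If $Z\cdot M=0$, the Hodge index theorem gives $P\equiv M$, so $Z=N=0$. Then $\vol(\sF)=p-2$ and (a) holds.

Let $Z\cdot M=1$. Then $Z$ has a unique component $L$ with $M\cdot L=1$. It has multiplicity one, and $L\subset N$ because $P\cdot M<p-1$. On $Y$, the curve $L$ is a line of $\bbp^2$, a fiber, or a negative section. On $Y$ we have $Z'=L$, except possibly for a cone, where $Z'=L+kC_0$ with $C_0^2=-e\le-2$. If $k>0$, then $K\cdot C_0=1-ke<0$. So $C_0$ is invariant, and $Z(C_0)=3-ke\ge1$ since it meets $L$. Hence $k=1$ and $e=2$, and $C_0\cap L$ is a reduced point with $\cs(L)=-1/2$. We call this the \emph{cone case}.

At the other singularities $q\in L$ we have $\ell_q\le2$. If $\ell_q=2$, blow up $q$; this adds no component to $Z'$. Repeat until all these points have $\ell_q=1$. Put $s=L^2$, or $s=L^2+\frac12$ in the cone case. Let $z_q$ be the $Z$-index of $L$ at $q$. Omitting $C_0\cap L$, \eqref{eq-index} gives
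$$\sum z_q=L^2+3,\qquad\sum\cs(L,q)=s.$$
Hence $s\in\{1,0,-1,-2\}$, or $s\in\{\frac12,-\frac12,-\frac32\}$ in the cone case. We have $K^2=p+s$; in the cone case this includes the term of $C_0$ in \eqref{eq-gain}. So the total \emph{loss} $T=p+s-\vol(\sF)$ satisfies
\begin{equation}\label{eq-loss}
T>1+s.
\end{equation}

\emph{Step 2: the loss at a point.} If $z_q=1$, put $u_q=\cs(L,q)$. The point is not radial. So it loses $\beta(u_q)\le\frac12$ if it is a node, and nothing otherwise.

Let $z=z_q\ge2$. Write $L=\{x=0\}$ and let $xA\partial_x+B\partial_y$ define $\sF$, with $\ord B(0,y)=z$. On $S$ there is no saddle-node on $L$, so $A(0,0)=0$. As $\ell_q=1$, we get $B_x(0,0)\ne0$. Put $j=\ord A(0,y)$. After $i\le\min\{j+1,z\}$ blowing-ups along $L$, with $x=x_iy^i$, the foliation is defined by
$$x_i\big(y^{1-i}A-iB_i\big)\partial_{x_i}+yB_i\,\partial_y,\qquad B_i=y^{-i}B,$$
and we have divided by $y^{i-1}$. For $i<\min\{j+1,z\}$ the linear part at the origin vanishes, so $S$ dominates all these blowing-ups. If $j+1<z$, the last origin is a saddle-node on $L$. Hence $j+1\ge z$.

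Extract only the $z$-th exceptional curve $E_q$. Then $E_q^2=-1/z$, and $K$ decreases by $(z-1)E_q$, which loses $(z-1)^2/z$. The curve $E_q$ carries a quotient point of order $z$ where $\sF$ is regular on the cover, and two singularities with non-nilpotent linear parts. One is $E_q\cap L$, where $L$ has an index $u_q$, and $u_q\ne0$ since it is not a saddle-node. At the other, $E_q$ has index $u'_q=-1/z-1/u_q$. At most one of $u_q,u'_q$ is positive.

If neither point is radial, the loss at $q$ is at most $(z-1)^2/z+\frac12$. If one is, call $q$ \emph{radial}. Then $u_q\in\{1,-\frac z{z+1}\}$. After blowing up that point, $K\cdot E_q=-1/z$ and $E_q^2=-(z+1)/z$. By \eqref{eq-gain}, the loss at $q$ is at most $z^2/(z+1)$.

Finally, $\sum u_q=s-\sum_{z_q\ge2}z_q$. If in the end $L$ has a single singularity, of index $-3$, then \eqref{eq-gain} lowers the bound on $T$ by $1/3$.

\emph{Step 3: the case $s>-1$.} We go through the partitions $(z_1,z_2,\dots)$.
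$$\begin{array}{c|c|l|l}
s&(z_q)&\text{situation}&T\le\\\hline
1&(1,1,1,1)&&2\\
&(2,1,1),\,(2,2)&\text{no radial }q&2\\
&(2,1,1)&q_1\text{ radial, so }u_2+u_3<0&4/3+1/2\\
&(2,2)&q_1\text{ radial, so }u_2,u_2'<0&4/3+1/2\\
&(3,1)&\text{not radial; }u_2>0\text{ forces }u_1<0,\ u_1'<1/6&4/3+2/3\\
&(3,1)&u_1=1,\ u_2=-3&9/4-1/3\\
&(4)&u_1=-3,\ u_1'=1/12&9/4+1/12-1/3\\\hline
1/2&(1,1,1),\,(2,1)&\text{no radial }q&3/2\\
&(2,1)&q_1\text{ radial, so }u_2<0&4/3\\
&(3)&u_1=-5/2,\ u_1'=1/15&4/3+1/15\\\hline
0&(1,1,1)&\text{at most two nodes}&1\\
&(2,1)&\text{not radial; }u_2>0\text{ forces }u_1,u_1'<0&1\\
&(2,1)&u_1=1,\ u_2=-3&4/3-1/3\\
&(3)&u_1=-3,\ u_1'=0&4/3-1/3\\\hline
-1/2&(1,1)&\text{at most one node}&1/2\\
&(2)&u_1=-5/2,\ u_1'=-1/10&1/2
\end{array}$$
Every row contradicts \eqref{eq-loss}. There remain $s=0$ with $(2,1)$, and $s=1$ with $(3,1)$, both with a radial node of index $u_1'=1$.

\emph{Step 4: the remaining cases.} In these two cases, and for $s=-2$ and $s=-\frac32$, the divisor $Z$ is a reduced chain of $(-2)$-curves $C_1+\dots+C_r$ with $C_r=L$. Here $r=3,4,1,2$ respectively. So $P=M+\sum\frac i{r+1}C_i$ and $\vol(\sF)=p-1-\frac1{r+1}$.

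If $s=-1$ with partition $(2)$, then $u_1=-3$ and $u_1'=-1/6$. Now $Z=L+E_2+E_1$ is a chain with self-intersections $-3,-1,-2$, and $N=\frac13L+\frac12E_1$. So $\vol(\sF)=p-1-\frac16$. In these five cases at most four blowing-ups of $Y$ remove all dicritical points, so (a) holds.

Let $s=-1$ with partition $(1,1)$. Then $K\cdot L=0$, and we contract $L$ to a point $q$. We obtain $\bbp^2$ if $L$ was a negative section of the original surface, and otherwise a Hirzebruch surface with $K\cdot F=1$. On it, $K$ is nef and $K^2=p-1$. The linear part at $q$ has two distinct eigenvalues. As $\vol(\sF)<p-1$, the point $q$ is a node, say of type $(a,c)$, and (b) holds. On the weighted blowing-up, the fixed part of $|K|$ is a multiple of $G$, and $K\cdot G>0$. So $K$ is nef, and $\vol(\sF)=p-1-\frac1{ac}$.
\end{proof}

\subsection{The canonical map induces a fibration}\label{sec-pencil}
\begin{proposition}\label{prop-pencil}
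If the canonical image is a curve, then $p-1-\vol(\sF)$ belongs to one of the families $(2)$--$(5)$ of Theorem \ref{thm-list}.
\end{proposition}
\begin{proof}
\emph{Step 1: an Abel equation.} We have $M\equiv kF$ with $k\ge p-1$ and $F$ irreducible. Since $M^2<p-1$, the curve $F$ is a fiber of a fibration $g$. Put $h=P\cdot F>0$. Then $\vol(\sF)\ge(p-1)h$, so $h<1$. Lemma \ref{lem-hodge} gives $h\ge(p-1)(K\cdot F-h)$, whence $K\cdot F=1$.

So $Z$ has one horizontal component $C$. It is a section, it has multiplicity one, and it lies in $N$. Hence the base is $\bbp^1$, with coordinate $x$, and $M=(p-1)F$.

Take a non-zero section $\sigma_0$ of $K$. The function $y=dx/\sigma_0$ has on $F$ a simple pole at $C\cap F$ and no other pole, and it vanishes at the point of tangency. So $F\cong\bbp^1$, with coordinate $y$. As $C=\{y=\infty\}$ is invariant, $\sF$ is given by
\begin{equation}\label{eq-abel}
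y\,dy=(a_2y^2+a_1y+a_0)\,dx,\qquad a_i\in\mathbb C(x).
\end{equation}
The form $a_2\,dx$ describes the linear holonomy of $C$. By Lemma \ref{lem-exit} it has simple poles and rational residues.

\emph{Step 2: local models.} Let $t$ be a local coordinate at a point of $\bbp^1$; we also use $t$ as a label for the point. Multiplying $y$ by $t^k$ for a suitable $k\in\frac12\ZZ$, we get
$$ty\,\frac{dy}{dt}=B_2y^2+B_1y+B_0,\qquad\lambda=B_2(0)\in\mathbb Q,\qquad(B_1(0),B_0(0))\ne(0,0).$$
Call the point \emph{even} if $k\in\ZZ$, and \emph{odd} otherwise. In the odd case the $B_i$ are holomorphic in $\sqrt t$, we have $B_1(0)=0$, and the model is the quotient by $(\sqrt t,y)\mapsto(-\sqrt t,-y)$.

The fiber $E=\{t=0\}$ is invariant. Its singularities are the \emph{corner} $E\cap C$ and the \emph{roots} of $\lambda y^2+B_1(0)y+B_0(0)$. They have non-nilpotent linear parts. We have $\lambda\ne0$: otherwise $C$ is the strong separatrix of a saddle-node, possibly on the double cover, and its holonomy is infinite. The corner is a node exactly when $\lambda<0$. In the even case the indices of $E$ at the roots add up to $1/\lambda$. In the odd case the quotient has one root, of index $1/(4\lambda)$, and $y=0$ is a quotient point of order two.

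Take a general $\sigma\in H^0(K)$, with divisor $F_1+\dots+F_{p-1}+Z$. Away from the $F_i$, it is a unit in $t$ times $t^{o}\,dt/(ty)$. Such a form is regular on a reduced model exactly when $o\ge0$, with $o>0$ if a root is a node. As $Z$ contains no full fiber, $o$ is the least admissible value:
$$o=\begin{cases}0&\text{at an even point where no root is a node},\\1&\text{at an even point where a root is a node},\\1/2&\text{at an odd point}.\end{cases}$$

Over a sufficiently large finite set of points, use the minimal resolutions of these models. Blow up twice the point of tangency on each $F_i$. This gives an adapted model, and we apply Section \ref{sec-formula} with $m=1$. Each $F_i$ contributes $3\cdot\frac16=\frac12$. By Lemma \ref{lem-tau}, the only other curves which can contribute are $C$ and the curves $E$ with $o>0$. All of these have multiplicity one. Put $R_t=\tau(E)$ if $o>0$, and $R_t=0$ otherwise.

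The angle of $C$ over $t$ is $\theta_t=o-\lambda$. For $o>0$, the angles of $E$ are
$$\begin{array}{ll}\text{even:}&1-\frac1\lambda\text{ at the corner, and the index of $E$ at a root};\\[2pt]\text{odd:}&\frac12-\frac1{4\lambda}\text{ at the corner, }\ \frac12\text{ at }y=0,\ \text{ and }\frac1{4\lambda}\text{ at the root}.\end{array}$$
Since $b_E=1$, the number $r_z$ is the denominator of $\theta_z$. A root which is not a node can lie on $N$ only as the exit of $E$. Indeed, the curves beyond it are horizontal and different from $C$, or they resolve a Dulac point. Therefore
\begin{equation}\label{eq-R}
R_t=1-\sum\beta(\theta),
\end{equation}
where the sum is over the corner, the point $y=0$ in the odd case, the roots which are nodes, and a root which is the exit of $E$. The last term increases $R_t$.

If two of the positive angles in \eqref{eq-R} are non-integral, then $E\not\subset N$ by Lemma \ref{lem-exit}. If $t$ is even, exactly one root is a node, and one of the two angles at this root and at the corner is a positive integer, then $E\subset N$, since otherwise $P\cdot E<0$.

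\emph{Step 3: two special fibers.} Let $t=\infty$ be the exit of $C$. Let $t=0$ be the other point of $C$ with $r>1$, if there is one; otherwise choose $t=0$ with $\theta_t$ maximal. Write $\theta_0=\alpha/\rho$ in lowest terms. The curves $F_i$ give $p-1$ further points of angle $2$ on $C$. Proposition \ref{prop-formula} gives
$$\vol(\sF)=p-1+\sum_{t\ne0,\infty}\Big(1-\frac1{\theta_t}\Big)-\frac1{\rho\alpha}+\frac1{\rho\alpha_\infty}+\sum_tR_t.$$
If $\theta_t\ge2$ for some $t\ne0,\infty$, then $\rho\alpha\ge2$ and $\vol(\sF)>p-1$. So these $\theta_t$ equal $1$. This means that $(o,\lambda)=(0,-1)$ or $(\frac12,-\frac12)$, and $R_t=0$. With $e=\alpha+\rho(p-1)>\rho$, we get $\theta_\infty=-e/\rho$ and
\begin{equation}\label{eq-volR}
\vol(\sF)=p-1-\frac1{\rho\alpha}+\frac1{\rho e}+R_0+R_\infty.
\end{equation}
If $R_0=R_\infty=0$, this is family (2).

\emph{Step 4: the fiber over $0$.} Suppose that $R_0>0$. Then $R_0\ge1/6$, so $\rho\alpha\le5$. If $\rho\ge2$, then $\alpha=1$ and $\lambda=o-1/\rho>0$. Thus $E\subset N$, and its exit leads to $C$ and has $\alpha_\infty=1$. This gives $R_0=0$, a contradiction. So $\rho=1$, and $\alpha\ge2$ since $\theta_0=1$ would give $R_0=0$. By \eqref{eq-volR}, $R_0<1/\alpha$.

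If the point is odd, then $R_0=\frac12-\frac1{\alpha(2\alpha-1)}$, so $\alpha=2$ and $R_0=\frac12-\frac16$.

If it is even, the corner has angle $\alpha/(\alpha-1)$, one root is a node of index $a/b$, and the other has negative index. For $\alpha\ge3$ we get $R_0=0$ if the node is radial, and $R_0\ge1-\frac16-\frac12$ otherwise. So $\alpha=2$. Then $E\subset N$, its exit has angle $-(a+b)/b$, and $R_0=\frac12-\frac1{a(a+b)}$.

Thus $R_0>0$ implies $(\alpha,\rho)=(2,1)$ and $R_0=\frac12-\frac1n$. If $R_\infty=0$, this is family (3).

\emph{Step 5: the fiber over $\infty$.} Suppose that $o>0$ there, so $\lambda=o+e/\rho$. In the even case the corner has angle $e/(e+\rho)$, and the indices of the roots add up to $\rho/(e+\rho)<\frac12$. If a root is radial, \eqref{eq-R} gives $R_\infty=0$. Otherwise
$$R_\infty\ge\frac12-\frac1{e(e+\rho)}>\frac12-\frac1{\rho e}.$$
In the odd case the corner has angle $e/(2e+\rho)$, and
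$$R_\infty\ge\frac12-\frac1{e(2e+\rho)}-\frac{\rho}{4e+2\rho}.$$
This is at least $\frac12-\frac1{\rho e}$ for $\rho\le2$, and at least $\frac13-\frac1{\rho e}$ for $\rho\ge3$. Comparing with \eqref{eq-volR}, we conclude:
\begin{equation}\label{eq-infty}
\text{if $\rho\alpha\ge2$ and $o>0$, then $\infty$ is even, a root is radial, and $R_\infty=0$.}
\end{equation}

It remains to treat $\rho=\alpha=1$, where $e=p$ and $R_0=0$. Let $\infty$ be even. If both roots are nodes, then $R_\infty\ge1-\frac1{p(p+1)}-\frac1{p+1}$, so $\vol(\sF)\ge p-1$, which is excluded. So there is one node, of index $a/b$. If $b\ge2$, then
$$\vol(\sF)=p-1+\frac1{p+1}-\frac1{ab},$$
which is family (3). If $b=1$, then $E\subset N$ and its exit has angle $\frac1{p+1}-a$. We get
$$\vol(\sF)=p-1-\frac1a+\frac a{a(p+1)-1}.$$
This is family (4), or family (2) when $a=1$.

Let $\infty$ be odd. The root has index $1/(4p+2)$. If it is not a node, then $\vol(\sF)=p-\frac32+\frac2{2p+1}$, which is family (4) with $n=2$. If it is a node, the volume is smaller by $1/(4p+2)$, which is family (5). In (3) and (4), the condition $\delta>0$ is equivalent to $n\le p$.
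\end{proof}

\section{Algebraically integral foliations}\label{sec-alg}
Let $\sF$ be algebraically integral, with $p_g(\sF)\ge2$, on a rational surface. The general leaves $\Gamma$ have genus at least $2$. They are the fibers of a fibration $f$ over $\bbp^1$ on every model without dicritical points.

\begin{lemma}\label{lem-node}
The foliation $\sF$ has no model as in Proposition \ref{prop-finite}\,$(a)$ or $(b)$.
\end{lemma}
\begin{proof}
In case (a), Riemann--Roch shows that $-K_Y$ is effective. This contradicts $K_Y\cdot\Gamma>0$.

In case (b), let the node $q$ have type $(a,c)$ with $a\le c$, and let $X\to Y$ be its weighted blowing-up. Then $f$ is a morphism on $X$, and
\begin{equation}\label{eq-darboux}
N_X\equiv2\Gamma-\sum_j\big(\Gamma_j-(\Gamma_j)_{\rm red}\big),
\end{equation}
where the $\Gamma_j$ are the fibers.

On $\bbp^2$ we have $N_Y^2\ge16$. On a Hirzebruch surface with minimal section $C_0$, \eqref{eq-index} gives $K\cdot C_0\ge-1$. Hence $h^0(K)=K^2+2$, and $v=K^2\ge0$. Let $C'$ be the rational class with $C'^2=0$ and $C'\cdot F=1$. Then $N_Y=K-K_Y\equiv3C'+(\frac v2+2)F$, so $N_Y^2\ge12$.

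If all fibers of $f$ were irreducible, then $N_X^2=0$, and $N_Y^2=(a+c)^2/(ac)$ by \eqref{eq-node}. This is an integer only when it equals $4$. So some fiber is reducible. Since $X$ has Picard number at most $3$, the surface $Y$ is a Hirzebruch surface, and there is exactly one reducible fiber. It has the form $\mu_1A_1+\mu_2A_2$, with $\mu_1\ge\mu_2$.

Only one leaf passes through each quotient point, so $t=A_1\cdot A_2$ is a positive integer. Put $x=-A_1^2=t\mu_2/\mu_1$ and $y=-A_2^2=t\mu_1/\mu_2$. Squaring \eqref{eq-darboux} gives
\begin{equation}\label{eq-BB}
y\Big(1-\frac{\mu_2}{\mu_1}\Big)^2=x+y-2t=\frac{(a+c)^2}{ac}-N_Y^2\le\frac ca+\frac ac-10.
\end{equation}
In particular $c\ge10$.

We next show that $\mu_2\le5$. Put $k=\Gamma\cdot F$, and let $\Gamma$ have $\nu$ branches at $q$. On $Y$ we have $\Gamma^2=\nu^2ac$ and $N_Y\cdot\Gamma=\nu(a+c)$. Thus
$$\nu(a+c)=\frac{3\nu^2ac}{2k}+\Big(\frac v2+2\Big)k,$$
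which shows that $k\notin\{\nu a,\nu c\}$. A smooth invariant branch at $q$ meets $\Gamma$ there with multiplicity $\nu a$ or $\nu c$. Two consequences follow. No fiber of the ruling is invariant, so $d_i=A_i\cdot F\ge1$. And no fiber of $f$ is $k$ times a section $W$, for then $W\cdot\Gamma=\nu^2ac/k$.

Let $m_j$ be the multiplicities of the irreducible multiple fibers. Since $Y\setminus\{q\}$ is simply connected, there are at most two of them, and they are coprime. Intersecting \eqref{eq-darboux} with $F$ gives
$$d_1+d_2=3+\eta k,\qquad\eta=\sum\Big(1-\frac1{m_j}\Big)-1.$$
If there were fewer than two, then $\eta=-1/m$, where $m$ is the largest multiplicity of an irreducible fiber. Now $d_1+d_2\ge2$ forces $k=m$, and that fiber is $k$ times a section, a contradiction. Hence $\eta\ge1/6$. As $k\ge\mu_2(d_1+d_2)>\mu_2k/6$, we get $\mu_2\le5$.

Let $A$ be the invariant curve through the quotient point of order $c$. The function $f$ is invariant under the local group, so $c$ divides the multiplicity of $A$ in its fiber. The image of $A$ on $Y$ has integral self-intersection $A^2+ac(A\cdot G)^2$. Hence
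$$-A^2\equiv\frac ac+\epsilon\,\frac ca\pmod\ZZ,$$
where $\epsilon=1$ if $A$ also passes through the point of order $a$, and $\epsilon=0$ otherwise. So $c$ divides the denominator of $A^2$. Therefore $A$ is not a whole fiber, and $A=A_1$ with $\mu_1\ge c$.

In the same way $ay\in\ZZ$. Since $xy=t^2$ is an integer, $c$ divides the numerator of $y$, and $y\ge c/a$. The left side of \eqref{eq-BB} is thus at least
$$\frac ca\Big(1-\frac5c\Big)^2=\frac ca-\frac{10}a+\frac{25}{ac}>\frac ca+\frac ac-10.$$
This is a contradiction.
\end{proof}

\begin{proof}[Proof of \eqref{eq-alg}]
Suppose that $\vol(\sF)<p-1$, so that $p\ge2$. By Proposition \ref{prop-finite} and Lemma \ref{lem-node}, we are in the situation of Section \ref{sec-pencil}. We use the adapted model $S'$ constructed there.

Let $I$ be the set of invariant curves in the fibers of $g$. Let $h_t$ be the number of non-invariant components of the fiber over $t$. Then $S'$ has Picard number $2+\#I+\sum(h_t-1)$. We have $h_t\ge1$ because $\Gamma\cdot F>0$. For a local model, $h_t$ is the number of its nodes. Hence $h_t=1$ for $t\ne0,\infty$, and a root over $\infty$ is a node.

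Suppose that a fiber of $f$ has two components which are horizontal for $g$. By Zariski's lemma, one of these components, the curves in $I$, $\Gamma$ and $F$ are linearly independent. Then some $h_t\ge2$.

\emph{Case 1: $\infty$ is even.} By Step 5 of Section \ref{sec-pencil}, exactly one root is a node. There are no saddle-nodes or Dulac points. So the other root has a separatrix which is horizontal, different from $C$, and in the same fiber of $f$ as $C$. Hence $h_0\ge2$. The point $0$ is therefore even, with two nodes and $o=1$. In particular $\rho\alpha\ge2$, and the node over $\infty$ is radial by \eqref{eq-infty}.

One of the two nodes over $0$ is also radial. If $(\alpha,\rho)=(2,1)$, the corner is radial. Otherwise $R_0=0$ by Step 4. If neither node were radial, \eqref{eq-R} would give $R_0>1-\frac12-\frac12$ for $\lambda>0$, and $R_0\ge1-\frac13-\frac12$ for $\lambda<0$.

Over $0$ and $\infty$, blow up a radial node of the local model and contract $E$. Over every other $t$, keep only the non-invariant component, which meets $C$ and so has multiplicity one. We obtain a Hirzebruch surface with $K\cdot F=1$. Its only dicritical point is the image of the curve $E$ over $0$. Before its contraction, this curve had $K\cdot E=0$ and two singularities, so the point is a node. This contradicts Lemma \ref{lem-node}.

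\emph{Case 2: $\infty$ is odd.} Then $\rho=\alpha=1$ by \eqref{eq-infty}, and all $h_t=1$. The residues of $a_2\,dx$ are integers. After multiplying $y$ by a rational function of $x$, we may assume that $a_2=0$ in \eqref{eq-abel}. At a finite point,
$$-\lambda=\min\Big\{\ord a_1+1,\ \frac{\ord a_0+1}2\Big\}\in\Big\{\frac12,1\Big\}.$$
So $a_0$ and $a_1$ are polynomials. At infinity $\lambda=p+\frac12$, so $\deg a_0=2p$.

The $(x,y)$-plane contains no dicritical point and no invariant vertical line. Each fiber of $f$ has exactly one horizontal component. Taking $f(C)=\infty$, we see that $f$ is a polynomial in $x,y$ with irreducible fibers. None of them is multiple, since the general fiber is irreducible. Hence $df$ has isolated zeros, and it is a constant multiple of $y\,dy-(a_1y+a_0)\,dx$. This form is closed only if $a_1=0$. Then $a_0$ has simple zeros, and $y^2-Q(x)$ is a first integral, where $Q'=2a_0$.
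\end{proof}

\section{Examples}\label{sec-ex}
On the Hirzebruch surface $\mathbb F_e$ we use affine coordinates $(x,y)$, with $y$ of weight $e$. The negative section is $C=\{y=\infty\}$. In Examples \ref{ex-1}--\ref{ex-3}, the eigenvalue ratios which are not specified are non-constant functions of the parameters. So the corresponding points are reduced for very general parameters.

\begin{example}[Family (1)]\label{ex-1}
Put $e=p-1$, and consider on $\mathbb F_e$ the vector field
$$x(1+y+c_1x^e)\partial_x+y(n+c_2y+c_3x^e)\partial_y.$$
Here $K=C+eF$, with sections $1,x,\dots,x^e,y$. The singularities on $C$ and on the fiber at infinity are among the unspecified ones. The origin is a node of type $(1,n)$, since both axes are invariant. The sections vanishing there have no other common zero, so $K-G$ is nef. Hence $p_g(\sF)=p$ and $\vol(\sF)=p-1-\frac1n$.
\end{example}

\begin{example}[Family (2)]\label{ex-2}
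On $\mathbb F_{p-1}$ consider
$$xy\,\partial_x+\Big(-\frac\alpha\rho y^2+a_1(x)y+a_0(x)\Big)\partial_y,\qquad\deg a_1=p-1,\quad\deg a_0=2p-2.$$
Here $K=C+(p-1)F$ has $p+1$ sections. The only non-reduced point is a node of type $(\alpha,\rho)$ at $C\cap\{x=0\}$, so $p_g(\sF)=p$. Put $e=\alpha+\rho(p-1)$. On the weighted blowing-up,
$$K\sim(p-1)F+C+(\alpha-1)G,\qquad K\cdot C=-\frac1\rho,\qquad C^2=-\frac e\rho.$$
The divisor $K-C/e$ is orthogonal to $C$ and positive on $F$ and $G$, so it equals $P$. Hence $\vol(\sF)=p-1-\frac1{\rho\alpha}+\frac1{\rho e}$.
\end{example}

\begin{example}[Li\'enard equations]\label{ex-3}
On $\mathbb F_{e}$ consider
$$y\,\partial_x+\big(a_1(x)y+a_0(x)\big)\partial_y,\qquad\deg a_1=e-1,\quad\deg a_0=2e-1.$$
Here $K=C+(e-1)F$, with sections $x^kdx/y$ for $0\le k<e$.

(i) For very general coefficients the foliation is reduced, and $\vol(\sF)=e-2+\frac1e$. For $e>m$,
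$$p_m(\sF)=\sum_{j=0}^{m-1}\big(m(e-1)-je+1\big)=\frac{m(m+1)}2\vol(\sF)+2m-\frac{m(m+1)}{2e}.$$
Letting $e\to\infty$ completes the proof of Theorem \ref{thm-pluri}.

(ii) Let $e=p+1$ and $2\le n\le p$. Take $a_1=n+1+c_1x^p$ and $a_0=-nx+c_2x^{2p+1}$. The eigenvalues at the origin are $1$ and $n$, and the non-linear terms have degree greater than $n$. So the origin is a node, and $p_g(\sF)=p$. On the weighted blowing-up, $K\sim(p-1)F+C+F_0$ with $F_0=\{x=0\}$. The divisor $K-C/(p+1)$ has degree $1-\frac1n-\frac1{p+1}>0$ on $F_0$, and it is nef. Hence $\vol(\sF)=p-1-\frac1n+\frac1{p+1}$, which is family (3).

(iii) Let $e=p+1$ and $2\le n\le p$. The fiber $F_\infty$ is invariant, and its roots $y_1,y_2$ are prescribed by the leading coefficients. Its index at $y_1$ is $y_1/(e(y_1-y_2))$, which we choose equal to $n$. This root is a node, since the separatrix of a Dulac point has index at most $1$. So $p_g(\sF)=p$. On the weighted blowing-up, $F_\infty^2=-n$ and
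$$K\sim(p-1)F+C+F_\infty+(n-1)G,\qquad N=\frac{nC+F_\infty}{n(p+1)-1}.$$
Indeed, $K-N$ is orthogonal to $C$ and $F_\infty$, and positive on $F$ and $G$. Hence $\vol(\sF)=p-1-\frac1n+\frac n{n(p+1)-1}$, which is family (4).
\end{example}

\begin{example}[Hyperelliptic pencils]\label{ex-4}
Let $\sF$ have first integral $y^2-Q(x)$, where $Q'$ has simple zeros, and let $g\ge2$. The singularities in the affine plane are reduced.

If $\deg Q=2g+1$, work on $\bbp(2,2g+1,1)$, where $K=\mathcal O(2g-1)$. The foliation is regular on the covers of the quotient points. There is one node, of type $(1,4g+2)$, on the line at infinity. All $g$ sections of $K$ vanish there. The divisor $K-G$ is supported on $G$ and that line, and it is positive on both. Hence
$$p_g(\sF)=g,\qquad\vol(\sF)=\frac{(2g-1)^2-1}{4g+2}=\frac{2g(g-1)}{2g+1}.$$
This is family (5); compare \cite[Example 9.4]{LT}.

If $\deg Q=2g+2$, work on $\bbp(1,g+1,1)$, where $K=\mathcal O(g)$. There are two nodes of type $(1,2g+2)$ at infinity. Together they impose one condition on the $g+1$ sections of $K$. In the same way,
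$$p_g(\sF)=g,\qquad\vol(\sF)=\frac{g^2}{g+1}-\frac2{2g+2}=g-1.$$
This completes the proofs of Theorems \ref{thm-list} and \ref{thm-alg}.
\end{example}

\end{document}
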